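# A first-moment proof of existence and uniqueness of the geodesic metric on simple CLE carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Tian proved that for $\kappa\in(8/3,4)$ the $\mathrm{CLE}_\kappa$ carpet carries a canonical geodesic metric, unique up to a constant factor. We give a much shorter proof using the Brownian loop soup. Uniqueness follows from one first-moment inequality, obtained by deleting loops inside two polygons. It requires neither monotonicity nor tail bounds, and the metrics need not be functions of the carpet. We also prove that Minkowski first passage percolation converges without passing to a subsequence.

## 1. Introduction

Fix $\kappa\in(8/3,4)$ and let $\Gamma$ be the whole-plane nested $\mathrm{CLE}_\kappa$. If a loop $\mathcal L\in\Gamma$ bounds the domain $\Omega$, its *carpet* $X(\mathcal L)$ is $\overline\Omega$ minus the interiors of the loops inside $\Omega$. The components of $\Omega\setminus X(\mathcal L)$ are its *holes*.

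Let $\mathcal L_1$ be the outermost loop in the unit disk $\mathbb D$ that surrounds $0$. Let $\mathbb P$ be the law of $X=z+\rho X(\mathcal L_1)$, where $(z,\rho)$ is independent and charges every point of $\mathbb Q^2\times\mathbb Q_{>0}$. Every loop is the outermost loop around $z$ in $B(z,\rho)$ for some such pair. So a property holds $\mathbb P$-a.s. exactly when it a.s. holds for all carpets of $\Gamma$.

Minkowski first passage percolation is
$$D^\varepsilon_X(x,y)=\inf_P\operatorname{Leb}(B_\varepsilon(P)),$$
where $P$ ranges over paths in $X$ from $x$ to $y$. Let $\mathfrak a_\varepsilon$ be the median of $\sup D^\varepsilon_{X(\mathcal L_1)}$.

### Previous results

Miller [M] proved tightness of these approximations. Miller and Tian [MT] proved that subsequential limits are local, translation invariant, scale covariant and monotone geodesic metrics. They also proved that these properties and a tail bound determine the metric up to a factor, and determine its exponent. Theirs is the only proof I know. Related problems are solved in [MY] for $\kappa\in(4,8)$, and in [KKMT] for a different metric at $\kappa=4$.

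### Results

Write $tB$ for the concentric enlargement of a disk $B$. Call disks $B_j$ *separated* if the closed disks $4\overline B_j$ are disjoint.

A **weak metric** is a random metric $D$ on $X$, specified by its conditional law given $X$, with the following properties.

- **(A1)** A.s. $D$ is geodesic, induces the Euclidean topology, and satisfies $D(x,y)\le C|x-y|^\alpha$ for some random $C,\alpha>0$.
- **(A2)** For open $V$, the conditional law of the lengths of paths in $V$ depends only on $X\cap V$. The lengths in separated disks are conditionally independent given $X$.
- **(A3)** The conditional law commutes with each translation.
- **(A4)** There are constants $c_r>0$, $0<r\le 1$, for which the metrics $D^r(x,y)=c_r^{-1}D_{rX}(rx,ry)$ are tight in the following sense. For each $p>0$ there are homeomorphisms $\phi_\pm$ of $[0,\infty)$ such that, for each $r$, with probability at least $1-p$,
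$$\phi_-(|x-y|)\le D^r(x,y)\le\phi_+(|x-y|)\quad\text{for all }x,y\in X.$$

**Theorem 1.** *If two weak metrics $D,\widetilde D$ are conditionally independent given $X$, then $\widetilde D=MD$ a.s. for a deterministic $M>0$.*

**Theorem 2.** *As $\varepsilon\to0$, $\mathfrak a_\varepsilon^{-1}D^\varepsilon_X$ converges in probability, uniformly on $X\times X$, to a weak metric $D_X$ that is a measurable function of $X$. Moreover:*

1. *There is $\theta\in(1,2]$ such that $D_{\lambda X+z}(\lambda x+z,\lambda y+z)=|\lambda|^\theta D_X(x,y)$ a.s., for each $\lambda\in\mathbb C\setminus\{0\}$ and $z\in\mathbb C$.*
2. *For carpets in a set of full measure, $X_1\subset X_2$ implies $D_{X_1}\ge D_{X_2}$ on $X_1$.*
3. *For compact $K$, with superpolynomially high probability as $A\to\infty$, every path $P\subset K$ in any carpet of $\Gamma$ satisfies $\operatorname{diam}_DP\le A\operatorname{diam}P$.*

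The strong axioms of [MT] imply (A1)–(A4) with $c_r=r^\theta$. Their weak axioms also imply (A1)–(A4). In both cases conditional independence is automatic, since the metric is a function of $X$. Thus Theorem 1 contains their uniqueness theorems for strong metrics, for weak metrics and for the exponent.

Theorem 2 is their existence theorem, with full convergence and one necessary correction. Their Axiom IV asks for $D(x,y)\le A|x-y|^\alpha$ with superpolynomially high probability. No metric can achieve that rate, because a long loop passes between two nearby points with polynomial probability. We prove this in Section 8. The axiom is replaced here by (A1) together with part 3, which keeps the rate and the uniformity over carpets. We do not treat the additional Hausdorff dimension results of [MT].

### What is simpler

We keep the strategy of improving an optimal bi-Lipschitz constant, due to Gwynne and Miller [GM]. We also keep the idea from [MT] of creating fast paths with the FKG inequality. The rest changes as follows.

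- A first-moment inequality replaces the Ding–Gwynne count [DG] over sets of simultaneous modifications. It is in the spirit of the resampling argument of van den Berg and Kesten [BK].
- A majority vote replaces the multiscale search for nearly extremal pairs of points.
- Deleting loops in two polygons replaces the tubes, bottlenecks and rewired link patterns.
- One product bound for the loop soup replaces multichordal SLE [AMY] and the four-arm exponent.
- Measurability of the limit follows from uniqueness, so no Efron–Stein argument is needed.

No result of [MT] is used. As in [MT], existence relies on Miller's tightness theorem.

## 2. Standard facts

**(F1) Loop soups** [SW]. For a suitable $\lambda_\kappa<1$, the *soup* is the Poisson process whose intensity is $\lambda_\kappa$ times the Brownian loop measure. In a simply connected domain, the outer boundaries of its outermost clusters form a $\mathrm{CLE}_\kappa$. In a Jordan domain $\Omega$, the holes are Jordan domains with disjoint closures inside $\Omega$, and their diameters tend to $0$. Every soup loop lies in a closed hole. Deleting loops enlarges the carpet.

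For open $U$, let $U^*$ be $U\cap\Omega$ minus the closed holes not contained in $U$. Suppose the components of $U$ are simply connected. Then, given $\Omega$ and those holes, the components of $U^*$ contain independent CLEs.

**(F2) Möbius invariance** [KW]. The law of $\Gamma$ is Möbius invariant, so Möbius maps preserve $\mathbb P$-null sets. In particular, for each $a\in\mathbb C$ there is a law $\mathbb P_a$ equivalent to $\mathbb P$ with this property: given the complementary component containing $a$, $X$ is a CLE carpet in the exterior of that component.

**(F3) Topology.** $X$ is homeomorphic to the standard Sierpiński carpet [W3]. In particular, small holes accumulate at every point, and arcs are nowhere dense. Call a point *buried* if it lies on the boundary of no complementary component. The buried points of a connected open subset of $X$ are dense in it and path-connected, even after finitely many points are removed.

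We use two further classical facts.

- In a locally compact, locally connected metric space, suppose two disjoint closed sets can be joined by an arc avoiding any prescribed point. Then they are joined by two disjoint arcs [W2].
- Attaching closed Jordan domains with diameters tending to $0$ to a locally connected plane continuum gives another such continuum. Such a continuum has only finitely many complementary components of diameter at least $1$ [W1].

**(F4) Thinning.** Decreasing events of a Poisson process are positively correlated [LP]. So, by Strassen's theorem [S], if $\mathcal S$ is decreasing with probability $q>0$, we can delete points from a sample to obtain a sample conditioned on $\mathcal S$. The new law is at most $1/q$ times the old one.

**(F5) Roughness.** A.s. $X\cap\Omega$ contains no nonconstant rectifiable path. This follows from the criterion of [AB], since well-separated rectangles of a fixed shape are blocked by soup loops independently, each with a fixed positive probability.

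**Lemma 3.** *For the soup in a bounded domain and any $\varepsilon>0$, with positive probability all clusters have diameter less than $\varepsilon$.*

*Proof.* Extend the soup to a much larger disk, and fix a small disk $B$. The union of $\overline B$ and the closed holes of the soup in $2B$ that meet it is compact in $2B$. The loops that meet this set and leave $2B$ have finite mass, so with positive probability there are none. Then no cluster meeting $B$ leaves $2B$. This last event is decreasing. Cover the domain by finitely many such $B$ and apply (F4). ∎

## 3. A product bound

Let $B_1,\dots,B_m$ be separated disks with $4\overline B_j\subset\Omega$, where $\Omega$ is a Jordan domain in the sphere.

A *visit* to $B_j$ is a piece of a soup loop that starts when the loop reaches $2\overline B_j$ from outside $4B_j$, and ends when it next leaves $4B_j$. It *encircles* if it contains a closed curve surrounding $\overline B_j$. Let $\xi_j$ consist of the loops contained in $4B_j$ and the $N_j$ visits to $B_j$ in random order, rescaled so that $B_j=\mathbb D$. Put $N=\sum N_j$.

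Let $\mathbb W$ be the law of Brownian motion started uniformly on $\partial(2\mathbb D)$ and stopped on leaving $4\mathbb D$. Under the reference law $\mathbb P_{\rm ref}$, $\xi$ consists of a soup in $4\mathbb D$ and, with probability $2^{-n-1}$, $n$ independent $\mathbb W$-paths.

**Lemma 4.** *There are universal constants $C_0,c_0>0$ such that:*

(a) *The law of $(\xi_j)$ has density at most $2^m(2C_0)^N$ with respect to $\mathbb P_{\rm ref}^{\otimes m}$.*

(b) *The loops with exactly $n\ge1$ visits, none encircling, have mass at most $C_0m(1-c_0)^n$.*

*Proof.* Let $h(y,dx)$ be the hitting distribution of $\bigcup2\overline B_j$ for Brownian motion from $y$, killed outside $\Omega$. Let $t(y,j)$ be its mass on the $j$th circle, and $u_j$ the uniform law on that circle. For $y\notin\bigcup4B_j$,
$$h(y,dx)\le C_0\,t(y,j)\,u_j(dx)\quad\text{on the $j$th circle.}\tag{1}$$
To see this, decompose at the successive crossings from $\partial(4B_j)$ to $\partial(3B_j)$. From $\partial(3B_j)$, the exit density on the inner boundary of $4B_j\setminus2B_j$ is bounded above and below.

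By the Markov property of the loop measure [LW, We], the visits of loops with exactly $n$ visits have measure
$$\frac1n\prod_{i=1}^n\mathbb W_{x_i}(d\gamma_i)\,h(y_i,dx_{i+1}),\qquad x_{n+1}=x_1.$$
Here $\mathbb W_x$ is the law of a visit started at $x$, and $y_i$ is the endpoint of $\gamma_i$.

For (b), apply (1) to the last factor. What remains is a Markov chain started from $C_0\sum u_j$, in which each visit encircles with probability at least $c_0$.

For (a), the Poisson formula bounds the law of all the visits, when there are $N$ of them, by
$$\frac1{N!}\sum_{\sigma\in S_N}\prod_{i=1}^N\mathbb W_{x_i}(d\gamma_i)\,h(y_i,dx_{\sigma(i)}).$$
The cycles of $\sigma$ are the loops. Fix $N_1,\dots,N_m$. There are $N!/\prod N_j!$ ways to assign disks $j_i$ to the labels $i$. Each sequence $(j_{\sigma(i)})_i$ arises from at most $\prod N_j!$ permutations. Since $\sum_jt(y,j)\le1$, (1) gives density at most $C_0^N$ with respect to $\bigotimes_j\mathbb W^{\otimes N_j}$. The loops contained in the disks $4B_j$ are independent of the visits. ∎

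**Lemma 5.** *There is a finite family $\mathcal O(\xi)$ of subsets of $\mathbb D$, depending only on $\xi$, such that the rescaled set $X\cap B_j$ a.s. belongs to $\mathcal O(\xi_j)$.*

*Proof.* Take $B_j=\mathbb D$, and let $X_0$ be the carpet of the soup in $4\mathbb D$. Let $Z_0$ be the union of $\partial(2\mathbb D)$ and the visits. Let $Z$ be the union of $Z_0$ and the closed $X_0$-holes meeting it. By (F3), $Z$ has finitely many complementary components of diameter at least $1$.

Call a closed $X$-hole *big* if it is not contained in $2\mathbb D$. Let $O$ be a component of $(2\mathbb D)^*$ meeting $\mathbb D$. Every visit, and every closed $X_0$-hole meeting $Z_0$, lies in a big hole. Hence $O\cap Z=\emptyset$.

Next, an $X_0$-cluster whose closed hole lies in $2\mathbb D\setminus Z_0$ is a full cluster of the soup, and it does not generate a big hole. So the cluster generating a big hole meets $2\mathbb D$ only within $Z$. Therefore $\partial O\subset Z$, and $O$ is a complementary component of $Z$. Its diameter is at least $1$, because a buried path joins it to $\partial(2\mathbb D)$.

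The $X$-holes meeting $O$ come from loops in $2\mathbb D$, so $X\cap\overline O=X_0\cap\overline O$. Buried points are dense, so these finitely many sets $\overline O$ cover $X\cap\mathbb D$. Thus $X\cap\mathbb D$ is determined by $\xi$ and a subset of a finite set. ∎

An event is *local in* $B=B(z,r)$ if it depends only on $X\cap B$ and the lengths in $B$. Such an event is *$p$-rare* if it has probability at most $p$ for the carpet $z+rX$, where $X\sim\mathbb P$.

**Proposition 6.** *There is a function $\psi$ with $\psi(0+)=0$ such that the following hold for all $p$-rare events $E_j$, local in separated disks $B_1,\dots,B_m$.*

(i) *If $\Omega\supset\bigcup4\overline B_j$, then $\mathbb P[\bigcap E_j\mid\Omega]\le\psi(p)^m$. The same holds under $\mathbb P_a$ for the exterior domain.*

(ii) *There are events $G$ of probability arbitrarily close to $1$, on which $X$ is uniformly bounded, such that $\mathbb P[G\cap\bigcap E_j]\le C_G\psi(p)^m$ whenever all radii are at most $r_G$.*

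(iii) *The law of $(X\cap B_j)_j$ is absolutely continuous with respect to a product measure.*

*None of $\psi,G,C_G,r_G$ depends on the metrics.*

*Proof.* (i) Suppose first that $E_j$ depends only on $X\cap B_j$, and view it as a family of subsets of $\mathbb D$. Let $\Sigma$ be the law of a uniform element of $\mathcal O(\xi)$ under $\mathbb P_{\rm ref}$.

Off a set that is null for the law of $X\cap\mathbb D$, the measure $\Sigma$ is absolutely continuous with respect to that law. By (F2) we may remove this null set from each $E_j$. Then $\Sigma(E_j)\to0$ uniformly as $p\to0$. Hence
$$\mathbb P_{\rm ref}[\mathcal O(\xi)\cap E_j\ne\emptyset]\le\inf_n\big(\mathbb P_{\rm ref}[|\mathcal O(\xi)|>n]+n\Sigma(E_j)\big)\le\psi_1(p),$$
where $\psi_1(0+)=0$.

For small $p$ we have $\emptyset\notin E_j$, so no visit encircles on $\bigcap E_j$. By Lemma 4(b) and the exponential formula for Poisson sums, the probability that $N>nm$ and no visit encircles is at most $e^{(C-cn)m}$. Lemmas 4(a) and 5 now bound the probability of $\bigcap E_j$ by
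$$e^{(C-cn)m}+\big(2(2C_0)^n\psi_1(p)\big)^m.$$
Letting $n\to\infty$ slowly as $p\to0$ gives a bound $\psi_2(p)^m$ with $\psi_2(0+)=0$.

In general, (A2) gives $\mathbb P[\bigcap E_j\mid X]=\prod f_j(X\cap B_j)$. We have $f_j\le\sqrt p+\mathbf 1\{f_j>\sqrt p\}$, and the last event is $\sqrt p$-rare. Expanding the product gives the bound $(\sqrt p+\psi_2(\sqrt p))^m$.

(ii) Let $G$ require that $X\subset B(0,C)$, and that some $a$ in a fixed finite set lies in a hole at distance more than $8r_G$ from $\partial\Omega$, with $d\mathbb P/d\mathbb P_a\le C$. Each $4\overline B_j$ then misses $\partial\Omega$ or misses that closed hole. So (i) applies, under $\mathbb P$ or $\mathbb P_a$, to at least half of the disks. Sum over the $2^m$ subsets and enlarge $\psi$.

(iii) If $X\not\subset\bigcup4\overline B_j$, some closed hole misses all these disks, and it contains a rational point $a$. On that event, Lemmas 4(a) and 5 under $\mathbb P_a$ give absolute continuity with respect to $\Sigma^{\otimes m}$. Otherwise $X$ lies in one enlarged disk and all other coordinates are empty. ∎

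## 4. Distances are comparable to box counts

The *$r$-cells* are the disks $\overline B(w,r)$ with $w\in r\mathbb Z^2$. Let $N_r(P)$ be the number of cells meeting $P$. The next lemma is a standard greedy lattice animal estimate [CGGK].

**Lemma 7.** *For $\Theta\ge2$ there is $\varepsilon_0\le\Theta^{-7}$ with the following property. Suppose random sets $Z_k$ of $r$-cells satisfy $\mathbb P[G,\ S\subset Z_k]\le C_G\varepsilon_0^{k|S|}$ for all finite $S$ and $k\ge1$. Then on $G$, outside probability $O_{G,\delta}(r)$, every path $P\subset X$ of diameter at least $\delta$ meets fewer than $\Theta^{-k}N_r(P)$ cells of $Z_k$, for every $k$.*

*Proof.* Put $n=N_r(P)\ge\delta/(2r)$ and $m=\lceil\Theta^{-k}n\rceil$. The cells meeting $P$ can be toured in at most $2n$ steps of length at most $2r$. List any $m$ of them in the order of the tour and record the increments. This shows that there are at most $C_Gr^{-2}(Cn/m)^{2m}$ possible $m$-subsets.

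Take $\varepsilon_0=C^{-2}\Theta^{-7}$. For given $n$ and $k$, the failure probability is at most a constant times
$$r^{-2}\Theta^{-5km}\le r^{-2}\Theta^{-k}n^{-4},$$
since $\Theta^{km}\ge\Theta^km\ge n$. Sum over $n$ and $k$. ∎

Any set of cells has a subset of comparable size for which the disks $B(w,2r)$ are separated. So Proposition 6 and Lemma 7 give $p_0>0$ with the following property.

> **(∗)** Declare each $r$-cell bad on a $p_0$-rare event local in $B(w,2r)$. Then on $G$, outside probability $O_{G,\delta}(r)$, fewer than half of the cells met by any path of diameter at least $\delta$ are bad.

By Borel–Cantelli, this conclusion holds a.s. for all small $r$ in a geometric sequence.

Let $D$ be a weak metric. By (A4), for small $a$, the event that a path of length less than $ac_r$ crosses $B(w,2r)\setminus B(w,r)$ is $p_0$-rare. Whenever the conclusion of (∗) holds, choosing disjoint annuli gives
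$$\operatorname{len}_DP\ge a'c_rN_r(P).\tag{2}$$

**Lemma 8.** $\sup_{r\le1}c_{\varepsilon r}/(\varepsilon c_r)\to0$ *as* $\varepsilon\to0$.

*Proof.* Let $n_\varepsilon$ be the minimum of $N_\varepsilon(P)$ over paths in $X$ of diameter at least $\delta$ that stay at distance at least $\delta$ from $\partial\Omega$. A.s. $\varepsilon n_\varepsilon\to\infty$. Otherwise a subsequential limit of tours of the cells would contradict (F5).

Fix a small $\delta$. By (A4), with probability at least $1/2$ one such path is a $D^r$-geodesic of length at most $C$, uniformly in $r$. Apply (2) to $D^r$ at scale $\varepsilon$. The constants and error probabilities do not depend on $r$. So for small $\varepsilon$ we have $a'(c_{\varepsilon r}/c_r)n_\varepsilon\le C$ with probability at least $1/4$, which proves the lemma. ∎

Fix an integer $b\ge100$ such that $c_{r/b}\le c_r/b$ for the metrics under discussion. Put $\mathcal R=\{b^{-n}:n\ge1\}$.

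**Proposition 9.** *There is a deterministic $C$ such that a.s., for each $\delta>0$ and all small $r\in\mathcal R$, every path $P\subset X$ of diameter at least $\delta$ satisfies*
$$C^{-1}\operatorname{diam}_DP\le c_rN_r(P)\le C\operatorname{len}_DP.$$

*Proof.* The second inequality is (2). For the first, let $Y(S)$ be the infimum of $\sum\operatorname{diam}_DS_i$ over finite covers $(S_i)$ of $X\cap S$. The function $Y$ is subadditive, and $\operatorname{diam}_DP\le Y(P)$ because $P$ is connected. Fix $\alpha\le1/2$. For now, work on the event $H_\alpha$ that $Y(B(x,\rho))=O(\rho^\alpha)$ uniformly in $x$.

Call a $\rho$-cell *heavy* if its intersection with $X$ has no finite cover whose diameters, in the internal metric of $B(w,2\rho)$, sum to at most $A_0c_\rho$. This event is local. By (A4), it is as rare as we wish when $A_0$ is large.

*Bounding one cell.* Let $w_0\in r\mathbb Z^2$ and $\rho_j=b^{-j}r$. At most $L=L(b)$ of the $\rho_j$-cells meet $\overline B(w_{j-1},50\rho_{j-1})$. Among these candidates, let $w_j$ be the centre of one that maximizes $Y$. Then $w_j$ converges to a point $x$, with $|x-w_j|\le52\rho_j$. Put $y_j=Y(\overline B(w_j,50\rho_j))$. Always $y_{j-1}\le Ly_j$.

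Call level $j$ *bad for $x$* if some heavy $\rho_j$-cell has its centre $w$ in the range $20\rho_j\le|w-x|\le200\rho_{j-1}$. Suppose level $j$ is not bad. Then all candidates with $Y>A_0c_{\rho_j}$ are centred within $20\rho_j$ of $x$. If there are any, the cell of $w_j$ is one of them, so they all lie in $\overline B(w_j,50\rho_j)$. Thus
$$y_{j-1}\le y_j+LA_0c_{\rho_j}.$$

Choose $\eta>0$ with $L^\eta<b^\alpha$. Let $J(w_0)$ be the least integer $J\ge0$ such that, for all $j$ and all $x\in\overline B(w_0,52r)$, at most $J+\eta j$ of the first $j$ levels are bad for $x$. Iterating the two inequalities gives
$$y_0\le L^{J+\eta j}y_j+LA_0c_r\sum_{i\le j}L^{J+\eta i}b^{-i}.$$
On $H_\alpha$ the first term tends to $0$. Therefore
$$Y(\overline B(w_0,r))\le CL^{J(w_0)}c_r.\tag{3}$$

*The tail of $J$.* If $J(w_0)\ge k\ge1$, then for some $n\ge k$ some $x$ has $n$ bad levels among the first $n/\eta$. Witnesses at levels differing by at least $2$ give separated disks. So there are at least $n/2$ separated heavy cells within $300r$ of $w_0$, and this family comes from a list of at most $C^{n/\eta}$ possibilities.

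For $m$ points $w_0$ at mutual distances above $1000r$, Proposition 6(ii) therefore gives
$$\mathbb P[G,\ J\ge k\text{ at all }m\text{ points}]\le C_G\Big(\sum_{n\ge k}C^{n/\eta}\psi(p)^{n/2}\Big)^m.\tag{4}$$
For large $A_0$, Lemma 7 applies to $Z_k=\{J\ge k\}$ with $\Theta=2L$. It gives $\sum L^{J(w)}\le2N_r(P)$, summed over the cells meeting $P$. With (3), this proves the first inequality on $H_\alpha$.

Finally, (4) and Borel–Cantelli give $L^{J(w)}\le r^{-1/2}$ for all $w$ and all small $r$. Since $c_r=O(r)$ on $\mathcal R$, (3) shows that $H_\alpha\subset H_{1/2}$ a.s. By (A1), $H_{1/2}$ then holds a.s., so the constant is deterministic. ∎

## 5. Proof of Theorem 1

Apply Proposition 9 for both metrics to a $D$-geodesic. For all small $r\in\mathcal R$,
$$\widetilde D(x,y)\le C(\widetilde c_r/c_r)D(x,y).$$
The symmetric inequality also holds. So $\widetilde c_r/c_r$ stays bounded above and below on $\mathcal R$, and the metrics are bi-Lipschitz equivalent with deterministic constants.

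Multiply $\widetilde D$ by a constant so that
$$M^{-1}D\le\widetilde D\le MD\quad\text{a.s.},$$
with both deterministic constants optimal. Suppose for contradiction that $M>1$. The situation is symmetric in the two metrics, and we use the constants $c_r$ for both.

Put $\Lambda(S)=\limsup_{\mathcal R\ni r\to0}c_rN_r(S)$. This is a deterministic, subadditive function of the set $S$. For both metrics, all paths $P\subset X$ and some $C_1\ge1$,
$$\operatorname{diam}_DP\le C_1\Lambda(P),\qquad\Lambda(P)\le C_1\operatorname{len}_DP.\tag{5}$$

### 5.1 Fast nets

**Lemma 10.** *For each $\delta\in(0,1)$ there is $q>0$ with the following property. For all $r\in\mathcal R$ and $w$, the soup in $B(w,4r)$ has a decreasing event $\mathcal S$ of probability at least $q$. On $\mathcal S$, for every path $Q\subset B(w,2r)$, the carpet of this soup contains a path-connected set $\mathcal N$ such that:*

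- *$\mathcal N$ lies within distance $\delta r$ of $Q$;*
- *$\mathcal N$ meets every subpath of $Q$ of diameter at least $\delta r$;*
- *$\Lambda(\mathcal N)\le\delta c_r$.*

*Proof.* By Lemma 3, with positive $\mathbb P$-probability $\Omega\supset4\mathbb D$ and $X$ contains a circuit around the annulus $\{1.1<|z|<1.4\}$. Replace this circuit by a concatenation of short geodesics, and apply (A4) and (5). The carpet of the soup in $4\mathbb D$ contains $X\cap4\mathbb D$.

We obtain $A_1,q_0>0$ such that the following holds for all $v$ and all $s\le1$. With probability at least $q_0$, the carpet of the soup in $B(v,4s)$ contains a Jordan curve in $B(v,3s/2)$ that surrounds $B(v,s)$ and has $\Lambda\le A_1c_s$. This event is decreasing.

Let $s=\varepsilon r$. Take a square grid in $B(w,3r)$ whose mesh is a multiple of $s$ close to $\delta r/10$. Place points $v$ along its lines at spacing $s$. Let $\mathcal S$ require such a curve around each $v$, and require all clusters to have diameter less than $s$. By Lemma 3 and (F4), its probability is bounded below independently of $r$.

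On $\mathcal S$ all these curves lie in the carpet of the soup in $B(w,4r)$, and curves around neighbouring points intersect. Let $\mathcal N$ be the union of the curves along the boundaries of the grid squares meeting $Q$. The first two properties follow. Moreover $\Lambda(\mathcal N)\le CA_1c_{\varepsilon r}/(\delta\varepsilon)$, which is at most $\delta c_r$ for small $\varepsilon$ by Lemma 8. ∎

### 5.2 Switches

In this subsection we rescale so that $w=0$, $r=1$ and $c_r=1$. Put $\tau=(M-1)/4$ and $\tau'=\tau/(3C_1^2)$. Let $\ell,\delta>0$ be parameters.

A **switch** for points $p_1,p_2\in X$ is a pair of Jordan polygons $U_1,U_2\subset B(0,3/2)$, with disjoint closures and vertices in $\delta\mathbb Z^2$, that satisfies the following conditions. Here $F_i=X\cap\overline U_i$ and $g=D(F_1,F_2)$.

- **(S1)** $D(p_i,F_i)<\ell/20$ and $\operatorname{diam}_DF_i<2\ell/3$.
- **(S2)** $\delta/\tau'\le g<\ell/(10M)$ and $\widetilde D(F_1,F_2)<(1+\tau)g$.
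- **(S3)** There is a path $Q_i\subset F_i$ whose closed $\delta$-neighbourhood lies in $U_i^*$. For each $x\in F_i$, the $D$-ball of radius $\tau'g$ about $x$ contains a subpath of $Q_i$ of Euclidean diameter $\delta$.

Thus $F_1$ and $F_2$ are thin sets that almost join $p_1$ to $p_2$. Across the gap between them, the ratio $\widetilde D/D$ is well below $M$.

Call the cell **good** if both of the following hold.

- In both metrics, every crossing of $B(0,2)\setminus B(0,3/2)$ has length more than $\ell$.
- Every pair $p_1,p_2$ with $p_1$ in the cell and $D(p_1,p_2)=\ell$ has a switch.

By the first condition, goodness is local in $B(0,2)$. The next proposition is proved in Section 6.

**Proposition 11.** *There are $\ell,\delta>0$ such that for each $r\in\mathcal R$, after possibly interchanging $D$ and $\widetilde D$, the failure of an $r$-cell to be good is $p_0$-rare.*

One of the two orders works for infinitely many $r$. By symmetry assume it is $(D,\widetilde D)$, and use only those scales.

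Fix disjoint closed disks $K_1,K_2$. When both meet $X$, put
$$T=D(K_1,K_2),\qquad\Phi=MT-\widetilde D(K_1,K_2)\ge0.$$
The *deficit* of a $D$-geodesic segment from $u$ to $v$ is $MD(u,v)-\widetilde D(u,v)$. Consider only cells for which $\overline B(0,2)$ misses $K_1\cup K_2$. Let $S_w$ be the event that every $D$-geodesic from $K_1$ to $K_2$ has a segment in $B(0,2)$ with deficit at least $\delta$.

Fix one of the finitely many possible polygon pairs, and put $U=U_1\cup U_2$. By (F1), we can generate $X$ inside $U^*$ by restricting an independent soup in $B(0,4)$. Thin that soup as in (F4), so that the event of Lemma 10 holds.

This gives a carpet $X'\supset X$ that equals $X$ off $U$. By (A2), we can sample its metrics $D',\widetilde D'$ so that all lengths off $\overline U$ are unchanged. The law of $(X',D',\widetilde D')$ is at most $1/q$ times that of $(X,D,\widetilde D)$.

**Lemma 12.** *Suppose the cell is good, and $(U_1,U_2)$ is a switch for points $p_1,p_2$ at distance $\ell$ that lie, in this order, on a $D$-geodesic from $K_1$ to $K_2$. Then the primed configuration lies in $S_w$, and*
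$$T'\ge T-2\ell,\qquad\Phi'\le\Phi+2M\ell.$$

*Proof.* By (S3), $X'$ contains the net $\mathcal N$ for $Q_i$. Each point of $F_i$ is joined to this net by a path in $X$ with $\Lambda\le C_1\tau'g$. By (5), in both new metrics $F_i$ has diameter at most
$$C_1(2C_1\tau'g+\delta)\le\tau g.$$
Shortest paths between $F_1$ and $F_2$ keep their lengths. So $F=F_1\cup F_2$ has $D'$-diameter at most $(1+2\tau)g<\ell/10$. Shortest paths from $K_i$ to $F$ also keep their lengths, and (S1) gives
$$T'\le T-\ell+\ell/10+\ell/10<T-2\ell/3.$$

Suppose a new geodesic missed $\overline U_2$. Replace its part between the first and last visits to $\overline U_1$ by an old geodesic. This gives $T\le T'+2\ell/3$, a contradiction. The same argument applies with the indices exchanged.

So every new geodesic hits both closed polygons, first at points $u\in F_1$ and $v\in F_2$. Any path between these points crosses the gap, so $D'(u,v)\ge g$. On the other hand, $\widetilde D'(u,v)\le(1+3\tau)g$. The deficit is therefore at least $\tau g\ge\delta$. The segment has length less than $\ell$, so it stays in $B(0,2)$.

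Finally, apply the same replacement between the first and last visits to $\overline U$. Since $\operatorname{diam}_DF<2\ell$, the distance from $K_1$ to $K_2$ drops by at most $2\ell$ for $D$, and by at most $2M\ell$ for $\widetilde D$. ∎

### 5.3 The first moment

Return to the original units. For $t,u>0$ define
$$E=\{\Phi\le t,\ T\ge u\},\qquad E_r=\{\Phi\le t+2M\ell c_r,\ T\ge u-2\ell c_r\}.$$
Let $V_w$ be the event that the cell of $w$ is good and meets a $D$-geodesic from $K_1$ to $K_2$. On $V_w$, Lemma 12 applies to some polygon pair. Summing over the pairs,
$$\mathbb P[V_w\cap E]\le C\,\mathbb P[S_w\cap E_r].\tag{6}$$

The deficits of disjoint segments of one geodesic sum to at most $\Phi$. The disks $B(w,2r)$ split into $16$ disjoint families. Hence
$$\delta c_r\sum_w\mathbf 1_{S_w}\le16\,\Phi.$$
In the other direction, apply (∗) and Proposition 9 to the middle third of a geodesic. This gives
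$$\liminf_{r\to0}c_r\sum_w\mathbf 1_{V_w}\ge T/C\quad\text{a.s.}$$

Multiply (6) by $c_r$, sum over $w$, and let $r\to0$. Since $E_r\downarrow E$, Fatou's lemma gives
$$u\,\mathbb P[E]\le C_2\,t\,\mathbb P[E],$$
where $C_2$ does not depend on $K_1,K_2,t,u$. So $\mathbb P[E]=0$ whenever $u>C_2t$. That is, $\Phi\ge T/C_2$ a.s.

Apply this to all pairs of disjoint rational disks and shrink them to points. We obtain $\widetilde D\le(M-1/C_2)D$ a.s., which contradicts the optimality of $M$. ∎

## 6. Proof of Proposition 11

Work with the rescaled metrics $D^r,\widetilde D^r$ on $X\sim\mathbb P$. Choose $\phi_\pm$ so that both metrics obey these moduli with probability at least $1-p_0/4$. Fix $\ell<\phi_-(1/2)$.

Parametrize the boundary of each hole $H$ by $\beta:\mathbb R/\mathbb Z\to\partial H$, using a measurable rule that commutes with translations and scalings. Put $o=\beta(0)$. For $0<h<1/4$, consider the distance between $\beta[h,1/4]$ and $\beta[-1/4,-h]$ in the internal metric of $B(o,2\operatorname{diam}H)$. Say that $H$ has *type 1* if this distance is no larger for $\widetilde D^r$ than for $D^r$, and *type 2* otherwise.

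**Step 1: one type is abundant.** We claim that for each $\varepsilon>0$ there is $s>0$ with the following property. For all $r$ and $h$ there is a type such that, with probability at least $1-p_0/4$, every $\varepsilon$-disk centred on $X\cap B(0,2)$ contains a closed hole of that type with diameter at least $s$.

Let $X_0$ be the carpet of the soup in $4\mathbb D$. Consider the event that all its holes have diameter below $1/100$, and that one of diameter at least $s_0$ lies in $B(0,1/20)$. By Lemma 3, this event has positive probability for small $s_0$. Let $\pi$ be the law of $X_0\cap B(0,1/10)$ restricted to it.

Let $O\ni0$ be a bounded simply connected domain with $1/2<\operatorname{dist}(0,\partial O)<1$. No loop in $O$ has an encircling visit to $\mathbb D$. Apply Lemma 4(b) in a large disk. With probability at least a universal $q_1>0$, independently of the loops in $4\mathbb D$, no loop in $O$ has any visit to $\mathbb D$.

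When both events hold, the clusters of the soup in $O$ that meet $\mathbb D$ have diameter below $1/100$, and no cluster surrounds $\mathbb D$. So the carpet of $O$ agrees with $X_0$ in $B(0,1/10)$. Its law there is therefore at least $q_1\pi$.

Cover $\overline B(0,2)$ by a finite family $\mathcal B$ of disks of radius $\varepsilon/3$, and fix a large $n$. Take a square grid so fine that, with high probability, each disk of $\mathcal B$ meeting $X$ contains $n$ open squares $S$ meeting $X$. Such squares have $S^*\ne\emptyset$. Next take $t$ so small that, with high probability, each of these sets $S^*$ contains a rational point $v$ at distance between $t/2$ and $t$ from its boundary. These choices do not involve $r$ or $h$.

Condition on the sets $S^*$ and choose the points $v$ from them. By (F1) and (A2), the carpets and lengths in the disks $B(v,t/10)$ are independent. After rescaling, each of these carpets has law at least $q_1\pi$. By (A3), the conditional law of the lengths is the same for every $v$.

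Under $\pi$ together with this conditional law, the largest hole in $B(0,1/20)$ has one of the two types with at least half of the total mass $|\pi|$. For that type, the probability that some disk of $\mathcal B$ fails in all its $n$ squares is at most $|\mathcal B|(1-q_1|\pi|/2)^n$. This proves the claim, with $s=s_0t$.

**Step 2: a hole of type 1 gives a switch.** This step is deterministic. Fix $X$. Consider the triples $(d,p_1,p_2)$ in which $d$ is a geodesic metric obeying the moduli $\phi_\pm$, $p_1$ lies in the cell, and $d(p_1,p_2)=\ell$. By Arzelà–Ascoli they form a compact set.

For each triple take a geodesic $R$ from $p_1$ to $p_2$, with halves $R_1,R_2$. Let $W$ be the open $d$-ball of radius $\ell/100$ about its midpoint. For all nearby triples, the endpoints of $R$ are within $\ell/40$ of $p_1,p_2$, and $\operatorname{diam}(R_i\cup W)<0.6\ell$. So finitely many pairs $(R,W)$ serve all triples.

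Choose $\varepsilon$ so small that each set $W\setminus R$ contains $X\cap B(x,\varepsilon)$ for some $x\in X$. Given $s$, consider the finitely many holes $H$ of diameter at least $s$ with $\partial H\subset W\setminus R$.

Apply the two-arc theorem in $W\setminus\{o\}$ to join $\partial H\setminus\{o\}$ to $R\cap W$ by two disjoint arcs. Reroute $R$ along these arcs and along the arc of $\partial H$ that passes through $o$. This gives a simple arc $Q$ that coincides with $\partial H$ near $o$. For small $h$, removing $\beta(-h,h)$ from $Q$ leaves disjoint arcs $Q_i\subset R_i\cup W$.

As $h\to0$, the distance between $Q_1$ and $Q_2$ tends to $0$. Since $Q$ is simple, the shortest paths between them shrink to $o$. Both statements are uniform over geodesic metrics obeying $\phi_\pm$, and both also hold for the two arcs that define the type. So for small $h$, the distance between $Q_1$ and $Q_2$ equals the distance that defines the type. If $H$ has type 1, then
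$$\widetilde D^r(Q_1,Q_2)\le D^r(Q_1,Q_2)<\ell/(20M).$$

Now fix $h$. These distances are bounded below by $\phi_-(\operatorname{dist}(Q_1,Q_2))>0$. Using (F3), replace each $Q_i$ by a very close buried arc. Enclose that arc in a very thin Jordan polygon $U_i$ with dyadic vertices. A buried arc in $U_i$ lies in the open set $U_i^*$. By equicontinuity, (S1)–(S3) hold for all small dyadic $\delta$.

**Step 3: the parameters.** The thresholds for $\varepsilon$, $h$ and $\delta$ in Step 2 depend only on $X$ and the earlier parameters. They do not depend on $r$. Choose deterministic values in the order $\varepsilon,s,h,\delta$, so that all thresholds are met with probability at least $1-p_0/4$. Outer probability suffices here, so no measurable selection is needed.

If Step 1 gives type 2, interchange the metrics. The cell is then good with probability at least $1-p_0$. ∎

## 7. Convergence

We use Miller's theorem [M, Theorem 1.1]. Let $X$ be a CLE carpet inside the loop around $0$ of a CLE in $\mathbb D$. Let $\mathfrak m_\varepsilon$ be the median $D^\varepsilon_X$-diameter of that loop. Then $\mathfrak m_\varepsilon^{-1}D_X^\varepsilon$ is tight as $\varepsilon\to0$. Every subsequential limit is a geodesic metric that is Hölder continuous with respect to the Euclidean metric.

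**Lemma 13.** *Let $0\in\Omega'\subset\Omega$ be bounded Jordan domains. The law of the hole around $0$ in $\Omega'$ is equivalent to the law of the hole around $0$ in $\Omega$, restricted to holes whose closure lies in $\Omega'$.*

*Proof.* Use one soup. If the closed hole for $\Omega$ lies in $\Omega'$, it is also the hole for $\Omega'$.

Conversely, suppose the hole $H$ for $\Omega'$ has some property with positive probability. There are compact sets $K\subset K'\subset\Omega'$ such that, with positive probability, also $\overline H\subset K$ and all loops meeting $K$ lie in $K'$. By Lemma 3 and (F4), thin the loops that miss $K$ until their clusters have diameter less than $\operatorname{dist}(K',\partial\Omega')$. The new law is absolutely continuous with respect to the old one. Every cluster surrounding $0$ now lies in $\Omega'$, and the cluster of $H$ is intact. So $H$ is now the hole for $\Omega$. ∎

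Apply the lemma inside the loops of $\Gamma$ around $0$, comparing each such domain and $\mathbb D$ with a larger disk. It shows that the law of $\mathcal L_1$ is equivalent to the law of Miller's loop. It also shows that, for $0<\lambda<1$, the law of $\lambda X(\mathcal L_1)$ is absolutely continuous with respect to that of $X(\mathcal L_1)$.

Since the law of $X$ does not depend on $\varepsilon$, joint convergence in law is stable: we may test against measurable functions of $X$. Hence tightness and the limiting conditional law survive absolutely continuous changes of measure and countable mixtures. We also have
$$D^\varepsilon_{\lambda X}(\lambda x,\lambda y)=\lambda^2D_X^{\varepsilon/\lambda}(x,y),\qquad D^\varepsilon\le D^{\lambda\varepsilon}\le C\lambda^2D^\varepsilon,\tag{7}$$
the first for $\lambda>0$ and the second, by covering, for $\lambda\ge1$. So Miller's theorem holds under $\mathbb P$. Limiting diameters are positive and finite, so $\mathfrak a_\varepsilon\asymp\mathfrak m_\varepsilon$.

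Put $d_\varepsilon=\mathfrak a_\varepsilon^{-1}D^\varepsilon_X$, and let $D$ be a subsequential limit in law.

**$D$ is a weak metric.** Property (A1) is Miller's theorem, and (A3) follows from stable convergence.

For (A4), let $c_r\in(0,\infty)$ be a limit point of $r^2\mathfrak a_{\varepsilon/r}/\mathfrak a_\varepsilon$ along the subsequence. By (7), each $D^r$ is again a subsequential limit of $d_\varepsilon$. These limit laws form a compact set, and each is carried by continuous metrics. This gives both moduli in (A4).

For (A2), take an open set $V'\Subset V$ and consider
$$d(x,y)\wedge d(x,X\setminus V'),\qquad x,y\in X\cap V'.$$
For $d=d_\varepsilon$, this function is determined by $X\cap V$. For $d=D$, these functions determine the lengths in $V$ as $V'\uparrow V$. Evaluate them on a dense sequence of points chosen measurably from $X\cap V$, and let $f(d)$ be a bounded continuous function of finitely many of the values.

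By stable convergence, $f(d_\varepsilon)\to\mathbb E[f(D)\mid X]$ weak-* in $L^\infty(\mathbb P)$. So this limit is a function of $X\cap V$. For separated disks, use Proposition 6(iii). Under a product measure, weak-* limits of bounded functions of different coordinates multiply, and this persists under an absolutely continuous measure. This proves conditional independence.

**Measurability.** Apply Theorem 1 to two conditionally independent copies of $D$. They have the same law, so $M=1$ and they coincide. Thus $D$ is a function of $X$, and the convergence holds in probability. Part 2 of Theorem 2 passes to the limit along an a.s. convergent subsequence. Invariance under rotations and translations is also inherited from $d_\varepsilon$.

**Scaling.** For $\lambda>0$, the metric $D_{\lambda X}(\lambda\,\cdot,\lambda\,\cdot)$ is a weak metric, so it equals $M_\lambda D_X$. The function $M_\lambda$ is multiplicative, and (7) gives $M_\lambda\le\lambda^2$ for $\lambda\ge1$. Hence $M_\lambda=\lambda^\theta$ with $\theta\le2$. Lemma 8 gives $\theta>1$.

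**Full convergence.** By Theorem 1, every subsequential limit has the form $MD$. The normalization makes $1/M$ a median of $\operatorname{diam}_DX(\mathcal L_1)$. By the absolute continuity above, the support of this variable is closed under multiplication by $\lambda^\theta$ for $0<\lambda<1$. So the support is an interval, the median is unique, and $M=1$.

This proves Theorem 2 except for part 3.

## 8. The tail axiom

Nothing above depends on this section. Let $D$ be the metric just constructed.

### 8.1 The rate in Axiom IV of [MT] cannot hold

Take the outermost loop around $0$ in $B(0,CR)$. For large $C$, its domain $\Omega$ contains $B(0,10R)$ with probability at least $1/2$. Consider the soup loops that reach both lines $\operatorname{Re}z=\pm R$ and stay in
$$B(0,2R)\cap\big(B(0,1/10)\cup\{|\operatorname{Im}z|<|\operatorname{Re}z|/10\}\big).$$
Staying in the cone costs a constant factor per dyadic scale. So such a loop is present with probability at least $R^{-C}$.

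Among the other loops, those of diameter more than $10^{-3}(1\vee\operatorname{dist}(0,\cdot))$ have mass $O(\log R)$. Forbid them, and apply Lemma 3 in $O(\log R)$ disks of radius comparable to $1\vee\operatorname{dist}(0,\cdot)$. By (F4), with probability at least $R^{-C}$ every cluster of the other loops has diameter at most $10^{-2}(1\vee\operatorname{dist}(0,\cdot))$.

When both events hold, $X$ has points $x,y$ near $\pm i$, and every path in $X$ between them leaves $B(0,R/2)$. Apply Proposition 6(i) at scale $\sqrt R$, with a union bound over chains of cells. Outside probability $e^{-c\sqrt R}$, every such path has length at least $aR^{\theta/2}$.

So $D(x,y)\ge aR^{\theta/2}$ for some $x,y\in B(0,2)$ with probability at least $R^{-C}$. By Theorem 1, any metric satisfying the axioms of [MT] is a multiple of $D$. The printed superpolynomial rate is therefore impossible.

### 8.2 Proof of Theorem 2, part 3

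We use three more published facts.

- The intensity measure $\nu$ of the loops of $\Gamma$ is proportional to the intensity of outer cluster boundaries in the full-plane soup of outer boundaries of Brownian loops [KW].
- In a domain containing $B(z,R)$, a nested CLE has a loop in $B(z,R)$ surrounding $B(z,r)$, except with probability $O((r/R)^c)$ [MWW].
- In $\mathbb D$, the loop around $0$ comes within $\varepsilon$ of a given boundary point with probability $\varepsilon^{8/\kappa-1+o(1)}$ [SW].

Since $\theta>1$, scaling and a union bound over dyadic disks reduce part 3 to the following statement. With superpolynomially high probability in $t$, every carpet of diameter at least $10^4$ satisfies $Y(\overline{\mathbb D})\le t$.

Use Proposition 6(i) in place of 6(ii) in (4), and combine it with (3). For every $k$, the carpet of a domain containing $\overline B(0,500)$ satisfies
$$\mathbb P[Y(\overline{\mathbb D})>t\mid\Omega]\le C_kt^{-k}.\tag{8}$$
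By (F2), this applies to the carpet on either side of a given loop.

*Two estimates for $\nu$.* Let $\mathcal A=\{1000<|z|<2000\}$. In the full-plane soup, the number of clusters crossing $\mathcal A$ has a finite second moment. Indeed, the number of large loops meeting $\mathcal A$ is Poisson with finite mean, by Lemma 4(b). The number of disjoint crossing chains of the other loops has a geometric tail, by Lemma 3 and the BK inequality.

Next, outside probability $O(\eta)$, each crossing cluster surrounds an $\eta$-disk within distance $1$ of $\mathcal A$. There are two ways this could fail.

First, loops of diameter below $\sqrt\eta$ might form a crossing chain. Crossing a fixed annulus with arbitrarily small loops is a tail event, and it has probability $0$ by Lemma 3. Rescaling and a finite-range Peierls argument then bound this failure probability by $Ce^{-c/\sqrt\eta}$.

Second, a larger loop meeting $\mathcal A$ might surround no $\eta$-disk nearby. Cover $\mathcal A$ by disks of radius $\sqrt\eta/10$. A visit to one of them has $c/\sqrt\eta$ independent chances to surround an $\eta$-disk. The proof of Lemma 4(b) therefore bounds the mass of these loops by $C\eta^{-1}e^{-c/\sqrt\eta}$.

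By Cauchy–Schwarz, the loops crossing $\mathcal A$ have finite $\nu$-mass, and those among them that surround no such disk have $\nu$-mass $O(\sqrt\eta)$.

*Conclusion.* Call a loop *suitable* if it has diameter at least $\eta^2$, meets $B(0,1/\eta)$, and misses $\overline B(0,500)$. By scaling, the suitable loops have $\nu$-mass $O(\eta^{-6})$. We claim that, outside probability $O(\eta^c)$, every carpet of diameter at least $10^4$ that meets $\overline{\mathbb D}$ is adjacent to a suitable loop.

If $\partial\Omega$ misses $\overline B(0,500)$, it is suitable unless the carpet reaches from $\overline{\mathbb D}$ to $\partial B(0,1/\eta)$. That has probability $O(\eta^c)$ by the second fact.

Otherwise $\partial\Omega$ crosses $\mathcal A$. By the estimates above, we may assume that $\Omega$ contains a point $v$ near $\mathcal A$ at distance exactly $\eta$ from $\partial\Omega$. Given $\Omega$, the hole containing $v$ has diameter in $[\eta^2,1]$ outside probability $O(\eta^c)$. The lower bound follows from the second fact. The upper bound follows from Koebe distortion and the third fact, since $8/\kappa-1>1$. The boundary of this hole is suitable, which proves the claim.

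By (8), the total failure probability is at most $C\eta^c+C_k\eta^{-6}t^{-k}$. Take $\eta=t^{-k/12}$, with $k$ arbitrarily large. ∎
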